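\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\eps}{\varepsilon}

\title[An unconditional quasi-tree expansion]{An unconditional quasi-tree expansion of the Homfly polynomial and its exact range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K\'alm\'an and T\'othm\'er\'esz expanded the Homfly polynomial over the Jaeger quasi-trees of a Seifert graph, assuming that such quasi-trees exist. We give an expansion for every connected diagram and every basepoint, with weights read directly from the tour of a quasi-tree. We then find its exact range among all signed ribbon digraphs: it is independent of the basepoint, and stays so under smoothings and crossing changes, if and only if every subgraph has symmetric linking numbers. The original formula extends to this class too. As an application we bound the total degree for arbitrary diagrams, with equality for all homogeneous ones.
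\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup and background}
The Homfly polynomial $P(v,z)$ of oriented links equals $1$ on the unknot and obeys $v^{-1}P_+-vP_-=zP_0$. For a crossing $e$ of sign $\eps$ in a diagram $Y$, this reads
\begin{equation}\label{eq:skein}
P(Y)=v^{2\eps}P(Y_{\bar e})+\eps v^{\eps}z\,P(Y-e),
\end{equation}
where $e$ is switched in $Y_{\bar e}$ and smoothed in $Y-e$. Call a diagram \emph{descending} if, for some order of the components and some basepoint on each, every crossing is first met on its overstrand. A descending diagram with $\mu$ components has polynomial $\delta^{\mu-1}$, where $\delta=(v^{-1}-v)/z$. Reduction to descending diagrams gives Jaeger's state model \cite{Ja,CP}, which needs a basepoint for every component.

K\'alm\'an and T\'othm\'er\'esz \cite{KT} showed that one basepoint suffices. They treat the Seifert graph as a signed ribbon digraph, with each edge directed by the understrand, and write $P$ as a sum over its \emph{Jaeger quasi-trees} \cite[Theorem 1.1]{KT}. The theorem assumes that there is at least one of these; otherwise the diagram has to be modified first. Jaeger quasi-trees are recognized by a recursive test on a sequence of minors.

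Their sum makes sense for any signed ribbon digraph, but it may then depend on the basepoint. They prove independence for Seifert graphs of links and for \emph{chainmail graphs}, which arise from arbitrary ribbon graphs by replacing each edge with two positive edges pointing to a new midpoint \cite[Theorem 7.4]{KT}; cf.\ \cite{Mo}. They ask when independence holds in general \cite[Problem 7.2]{KT}.

\subsection{Results}
Let $G=(V,E)$ be a connected signed ribbon digraph with a basepoint $r$ on its boundary. A \emph{quasi-tree} is a set $K\subseteq E$ such that $(V,K)$ has connected boundary. Its \emph{tour} follows this boundary from $r$ and visits every edge of $G$ twice, once at the head and once at the tail. An edge is \emph{head-first} or \emph{tail-first} according to its first visit, and first visits define an order $<_K$ on $E$. Two edges \emph{interlace} if their visits alternate. An edge is \emph{live} if it interlaces no later edge, and \emph{dead} otherwise. An edge $e$ of sign $\eps$ gets the following weight $\wt_K(e)$:
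\[
\begin{array}{l|c|c}
&\text{head-first}&\text{tail-first}\\ \hline
e\in K,\ \text{live}&1&1\\
e\in K,\ \text{dead}&1&v^{2\eps}\\
e\notin K,\ \text{dead}&0&\eps v^\eps z\\
e\notin K,\ \text{live}&\delta&\eps v^\eps z+v^{2\eps}\delta
\end{array}
\]
Summing over all quasi-trees, put
\[Q(G,r)=\sum_K\prod_{e\in E}\wt_K(e).\]

\begin{thm}\label{thm:main}
If $G$ is the Seifert graph of any connected diagram of an oriented link $L$, then $P_L=Q(G,r)$ for every basepoint $r$.
\end{thm}

The nonzero weights other than $\delta$ are those of \cite{KT}. Activities defined by tours go back to Bernardi \cite{Be}, and those defined by interlacement to \cite{CKS}. P\'ah\'an and T\'othm\'er\'esz \cite{PaT} use tour activities of all quasi-trees to expand the ribbon graph polynomial. At $v=1$, Theorem \ref{thm:main} reduces to the formula of \cite{CKR} for the Conway polynomial.

Our main theorem determines how far the expansion extends. Every signed ribbon digraph is the Seifert graph of a diagram on a surface, whose components are the boundary components of the graph. A \emph{state} is the result of smoothing some crossings and switching some others. For distinct components $\alpha,\beta$ of a state, let $\ell(\alpha,\beta)$ be the sum of the signs of the crossings where $\alpha$ passes over $\beta$.

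\begin{defn}
We call $G$ \emph{reciprocal} if $\ell(\alpha,\beta)=\ell(\beta,\alpha)$ for any two components of any state. A \emph{Homfly function} for $G$ is a function $\Phi$ from its states to $\mathbb Q(v,z)$ that satisfies \eqref{eq:skein} and equals $\delta^{\mu-1}$ on each descending state with $\mu$ components.
\end{defn}

\begin{thm}\label{thm:range}
For a connected signed ribbon digraph $G$, the following are equivalent.
\begin{enumerate}
\item[(i)] $G$ is reciprocal.
\item[(ii)] $G$ has a Homfly function $\Phi$.
\item[(iii)] For every connected state $Y$ of $G$, the sum $Q(Y,r)$ is independent of $r$.
\end{enumerate}
In this case $Q(Y,r)=\Phi(Y)$.
\end{thm}

Seifert graphs of links are reciprocal. So are chainmail graphs, since in a subgraph their two-edge paths contribute equally to $\ell(\alpha,\beta)$ and $\ell(\beta,\alpha)$. New examples arise from the Seifert graph of a link by replacing every edge with a directed path of $m$ edges of the same sign, which multiplies linking numbers by $m$.

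The sum $Q$ can have more nonzero terms than the sum over Jaeger quasi-trees, which we denote by $P^{\rm J}(G,r)$. That formula extends as well. The obstructions to the existence of Jaeger quasi-trees are called \emph{bad separating cycles}; we recall them in Section \ref{ss:jaeger}.

\begin{coroll}\label{cor:KT}
Let $G$ be connected and reciprocal, with any basepoint $r$. As long as there is a bad separating cycle, delete one of its edges. If this ends with $G'$ after $k\ge0$ steps, then $\Phi(G)=\delta^kP^{\rm J}(G',r)$. In particular, $P^{\rm J}(G,r)$ is the same for all $r$ that admit a Jaeger quasi-tree.
\end{coroll}

For $k=0$ this contains \cite[Theorem 1.1]{KT} and the independence statement of \cite[Theorem 7.4]{KT}. Theorem \ref{thm:range} settles the hereditary form of \cite[Problem 7.2]{KT} for $Q$. It does not exclude that a single non-reciprocal graph has the same sum at all basepoints. It also shows that an extension to all ribbon digraphs, as sought in \cite[Problem 7.3]{KT}, cannot keep both the skein relation and the values on descending diagrams. Our proof uses the existence of the classical Homfly polynomial and does not reprove it.

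Finally we turn to the total degree, $\deg v^iz^j=i+j$. A \emph{dijoin} of a digraph is an edge set that meets every nonempty directed cut, and $\nu$ denotes the least size of one. For a link diagram $D$ with Seifert graph $G$, obtain $G^+$ by reversing the negative edges. Let $c_+$ be the number of positive crossings. Let $\nu_+$ be the least size of an edge set that meets every directed cut of $G^+$ containing a positive crossing of $D$. Recall that $D$ is \emph{homogeneous} if each block of $G$ has edges of one sign only \cite{Cr}; this includes alternating and positive diagrams.

\begin{thm}\label{thm:degree}
Every link diagram $D$ satisfies $\deg P_D\le2(c_+-\nu_+)$. Equality holds if $D$ is homogeneous.
\end{thm}

The earlier bound is $2(|E|-\nu(G))$ when Jaeger quasi-trees exist, with equality for positive diagrams, and has an extra term in general \cite[Theorems 1.3 and 6.14]{KT}. Ours is never weaker, because adding all negative edges to a set that realizes $\nu_+$ gives a dijoin of $G$. For the standard diagram of $6_1$ used in \cite{KT}, the earlier bound is $6$ and ours is the true value $4$.

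\subsection*{Outline}
Section \ref{s:prelim} fixes conventions and Section \ref{s:expansion} proves Theorem \ref{thm:main}. Section \ref{s:forms} is a rigidity result for bilinear forms on Eulerian digraphs. In Section \ref{s:range} we use it to find a small reducible piece in any reciprocal diagram, and deduce Theorem \ref{thm:range} and Corollary \ref{cor:KT}. Section \ref{s:degree} treats the degree.

\subsection{An example}
The Seifert graph of the positive trefoil consists of three parallel edges $1,2,3$. Start just before the tail of $1$. Each of the four quasi-trees has the tour $123123$, so only the edge $3$ is live. The quasi-trees $\{1\}$, $\{2\}$, $\{3\}$ and $\{1,2,3\}$ contribute $0$, $vz\cdot v^2\cdot\delta$, $(vz)^2$ and $v^2$. The total is $2v^2-v^4+v^2z^2$.

For the two-crossing diagram of the two-component unlink, based on the upper component, there is no Jaeger quasi-tree. Here the two quasi-trees contribute $\delta$ and $0$.

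\section{Preliminaries}\label{s:prelim}

\subsection{Diagrams and ribbon digraphs}
A \emph{diagram} is a finite collection of oriented closed curves in general position on an oriented surface, with over- and understrands specified. Only a regular neighborhood of the curves matters. The diagram is \emph{classical} if this neighborhood has genus $0$.

Given a signed ribbon digraph, take an oriented circle for each vertex and join the circles by a crossing for each edge, in the prescribed cyclic orders. Let the understrand run from the tail to the head, and let the sign determine the cyclic order of the four ends. This inverts the construction of the Seifert graph, and we identify the graph with the diagram. Smoothing deletes an edge. Switching reverses the edge and changes its sign. Arriving at the head of an edge means arriving on the overstrand.

We write $\mu(Y)$ for the number of components of $Y$. A crossing is \emph{mixed} if its strands lie on different components. Smoothing a mixed crossing merges two components and does not disconnect the diagram. Smoothing any other crossing increases $\mu$ by one. The difference
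\[\alpha\cdot\beta=\ell(\alpha,\beta)-\ell(\beta,\alpha)\]
is the algebraic intersection number on the surface, so it is not affected by switches.

\subsection{Homfly functions}
A Homfly function is unique if it exists, by induction on the number of crossings, since switches make any state descending. We may therefore write $\Phi(Y)$ without naming the diagram of which $Y$ is a state.

We call $Y$ a \emph{stack} if its components are divided into an upper and a lower \emph{layer}, with the upper layer on top at every crossing between the two.

\begin{lemma}\label{lem:stack}
Suppose that $Y$ has a Homfly function, and let $e$ be a crossing of $Y$.
\begin{enumerate}
\item[(a)] If $Y$ is a stack and $e$ is a crossing between the layers, then $\Phi(Y)=\delta\,\Phi(Y-e)$.
\item[(b)] If $Y-e$ is a stack and the two arcs that replace $e$ lie in different layers, then $\Phi(Y-e)=\delta\,\Phi(Y)$. Hence $\Phi(Y)=\Phi(Y_{\bar e})$.
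\end{enumerate}
\end{lemma}

\begin{proof}
Switching or smoothing a crossing within a layer preserves the hypotheses, and both sides obey \eqref{eq:skein} at such a crossing. By induction on the number of crossings we may thus switch crossings within layers at will. Make each layer descending, so that the components $\alpha$ and $\beta$ through the site of $e$ come last in the upper layer and first in the lower layer, respectively. Put their basepoints just after that site. The stack is now descending.

The other diagram in the identity has one component fewer, namely one that runs through $\alpha$ and then through $\beta$. In (a) this diagram is descending. In (b) it is descending if the passage from $\alpha$ to $\beta$ is the overstrand of $e$. Otherwise it becomes descending when we move the basepoint back across the passage from $\beta$ to $\alpha$.
\end{proof}

\section{Activities and the expansion}\label{s:expansion}

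Let $K$ be a quasi-tree and $e$ an edge. The subgraph $K\triangle\{e\}$ has two boundary components. One of them, $\beta_e$, is the part of the tour of $K$ between the two visits to $e$. The other, $\alpha_e$, is the rest. The edges that interlace $e$ are the edges $f\ne e$ visited by both.

A quasi-tree $K'$ \emph{first differs} from $K$ at $e$ if the two agree on all edges $f<_Ke$ but not on $e$. Their tours then coincide up to the first visit to $e$.

\begin{lemma}\label{lem:live}
An edge $e$ is dead in $K$ if and only if some quasi-tree first differs from $K$ at $e$.
\end{lemma}

\begin{proof}
If $f>_Ke$ interlaces $e$, then $K\triangle\{e,f\}$ is such a quasi-tree. If $e$ is live, then each later edge is visited twice by $\alpha_e$ or twice by $\beta_e$. No change at later edges can then join $\alpha_e$ to $\beta_e$.
\end{proof}

Thus whether $e$ is live depends only on the choices made before $e$.

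\begin{prop}\label{prop:expansion}
If a connected $G$ has a Homfly function $\Phi$, then $\Phi(G)=Q(G,r)$ for every $r$.
\end{prop}

\begin{proof}
Let $K$ be a quasi-tree, and let $e$ be an edge or the symbol $\infty$, which follows all edges. Form the state $Y_{K,e}$ by smoothing each $f<_Ke$ outside $K$ and switching each tail-first $f<_Ke$ in $K$. We show by downward induction that
\[\Phi(Y_{K,e})=\sum_{K'}\ \prod_{f\ge_{K'}e}\wt_{K'}(f),\]
where $K'$ ranges over the quasi-trees that agree with $K$ before $e$. For the first edge this is the assertion. For $e=\infty$ the state is a descending knot, and both sides are $1$.

Suppose that $e$ is dead. By Lemma \ref{lem:live}, some $K'$ contain $e$ and some do not. If $e$ is head-first, then the latter have weight $0$ and the former leave the state unchanged. If $e$ is tail-first, then the inductive step is \eqref{eq:skein}.

Suppose that $e$ is live, so that all $K'$ agree on $e$. Let $Y'=Y_{K,e}-e$ if $e\in K$, and $Y'=Y_{K,e}$ if $e\notin K$. As in Lemma \ref{lem:live}, the arcs of $\alpha_e$ form a union of components of $Y'$, and so do those of $\beta_e$. Any crossing $f\neq e$ between these two unions precedes $e$. It was therefore first met along $\alpha_e$, and that strand is on top.

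If $e\in K$, then Lemma \ref{lem:stack}(b) lets us switch $e$ at no cost, which gives the weight $1$. If $e\notin K$ is head-first, then $\alpha_e$ is on top at $e$ too, and Lemma \ref{lem:stack}(a) gives the weight $\delta$. If $e\notin K$ is tail-first, apply \eqref{eq:skein} and then Lemma \ref{lem:stack}(a) to the switched diagram. This gives $\eps v^\eps z+v^{2\eps}\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The Homfly polynomial is a Homfly function for every classical diagram, so Proposition \ref{prop:expansion} applies.
\end{proof}

\begin{remark}\label{rem:greedy}
In any connected $G$, exactly one quasi-tree has all of its non-edges live. By Lemma \ref{lem:live}, it is the one obtained by keeping each edge whenever this is still possible. It has $\mu(G)-1$ non-edges, because each non-edge $e$ is a mixed crossing of $Y_{K,e}$.
\end{remark}

\section{Forms on Eulerian digraphs}\label{s:forms}

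In this section $H$ is a connected digraph in which every vertex has two incoming and two outgoing \emph{arcs}. Trails are directed, and a \emph{circuit} is a closed trail. Let $Z(H)$ be the rational cycle space. We identify a trail with the sum of its arcs, and also use arcs as coordinate functions on $Z(H)$.

For a vertex set $X$, let $\partial X$ be the set of arcs with exactly one end in $X$. Half of these enter $X$. We call $H$ \emph{prime} if it has at least four vertices and $|\partial X|\ge6$ whenever $X$ and its complement both have at least two vertices.

A prime digraph is simple, since a loop, or two arcs joining the same two vertices, gives a two-element set with $|\partial X|\le4$. It is also $3$-connected. Indeed, if two vertices separated it, then both sides would have at least two vertices and one would have $|\partial X|\le4$.

Call a skew-symmetric bilinear form $B$ on $Z(H)$ \emph{null} if it vanishes on every pair of arc-disjoint circuits. The arcs outside a circuit form a union of Eulerian digraphs, whose cycle space is spanned by circuits. Hence for a null form,
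\begin{equation}\label{eq:null}
B(x,y)=0\quad\text{if $x$ is a circuit and $y\in Z(H)$ vanishes on the arcs of $x$.}
\end{equation}
In particular, the sum of all arcs lies in the radical of $B$.

For a vertex $w$ with incoming arcs $a,a'$ and outgoing arcs $b,b'$, put
\[\omega_w=(a-b)\wedge(a-b').\]
Since $a+a'=b+b'$ on $Z(H)$, renaming the arcs changes $\omega_w$ only by a sign.

\begin{prop}\label{prop:rigid}
If $H$ is prime, then every null form is a linear combination of the forms $\omega_w$.
\end{prop}

This is an additive analogue of the theorem of Bouchet, Cunningham and Geelen \cite{BCG} on the uniqueness of principally unimodular orientations of prime graphs. The plan of reducing to four vertices is modeled on theirs. Primeness is used through the following lemma.

\begin{lemma}\label{lem:digons}
Let $H$ be prime, $B$ a null form, and $u_1,u_2,u_3,u_4$ distinct vertices. Suppose that $p,p'$ are trails from $u_1$ to $u_2$ and $q,q'$ are trails from $u_3$ to $u_4$, all four arc-disjoint. Then $B(p-p',q-q')=0$.
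\end{lemma}

\begin{proof}
Consider a counterexample, and call the arcs outside the four trails \emph{free}. The free arcs at $u_2$ and $u_4$ are two outgoing ones, those at $u_1$ and $u_3$ are two incoming ones, and at all other vertices they are balanced.

A free path from $u_2$ to $u_1$ would complete $p$ and $p'$ to circuits that avoid $q$ and $q'$. The value of $B$ would then be $0$ by \eqref{eq:null}. So the set $R$ of vertices reachable from $u_2$ along free arcs misses $u_1$. No free arc leaves $R$. Counting degrees shows that $u_3\in R$, that $u_4\notin R$, and that no free arc enters $R$. Let $L$ be the component of $u_1$ in the graph of free arcs. By the same count, $u_4\in L$, and every vertex of $L$ has a free path to $u_1$.

Consider walks that may use free arcs in either direction, arcs of $p,p'$ backward, and arcs of $q,q'$ forward. Call steps of the last two kinds \emph{costly}. Some such walk leads from $L$ to $R$. Otherwise let $W$ be the set of vertices that these walks reach from $L$. Then $\partial W$ contains no free arc and exactly one arc of each trail, and it separates $\{u_1,u_4\}$ from $\{u_2,u_3\}$. This contradicts primeness.

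Choose the counterexample and the walk with the fewest costly steps. We may assume that the walk meets $L$ only in its first vertex $u$. Its first step is then costly, so $u\ne u_1,u_4$. Reversing all arcs of $H$ exchanges the roles of the two pairs of trails, so we may assume that this step goes backward along $p$. Write $p=p_1p_2$, where $p_1$ ends at $u$ with the arc of that step. Let $l$ be a free path from $u$ to $u_1$.

Replace $u_1,p,p'$ with $u,p_2,lp'$. This changes $p-p'$ by the circuit $p_1l$, which avoids $q$ and $q'$. By \eqref{eq:null} we again have a counterexample. The walk does not use the arcs of $l$, and its first step has become free. This contradicts minimality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
Let $B$ be null. Write an Euler circuit $T$ of $H$ as a word in which every vertex occurs twice, and let $\gamma_i$ be the circuit between the two occurrences of $i$. At each vertex, let $a,b$ be the arcs of the first passage of $T$. The function $a-b$ at $w$ is $-1$ on $\gamma_w$, and it vanishes on $T$ and on the other $\gamma_i$. By counting dimensions, $T$ and the $\gamma_i$ form a basis of $Z(H)$.

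Let $\Gamma_T$ be the graph on $V(H)$ in which interlaced letters are adjacent. We have $B(T,\cdot)=0$. If $i$ and $j$ are not adjacent, then $\gamma_j$ is arc-disjoint from $\gamma_i$ or from $T-\gamma_i$, possibly after exchanging $i$ and $j$, so $B(\gamma_i,\gamma_j)=0$. Thus $B$ is determined by the labels $\lambda_{ij}=B(\gamma_i,\gamma_j)$ on the edges of $\Gamma_T$, where $i$ occurs before $j$. Direct evaluation shows that $\sum d_w\omega_w$ vanishes on the same pairs of basis elements and has the labels $d_i+d_j$.

Call a vertex set $S$ \emph{good} for $T$ if there are numbers $d_i$ with $\lambda_{ij}=d_i+d_j$ on all edges of $\Gamma_T[S]$. We must show that $V(H)$ is good. Goodness means that $B$ agrees with a combination of the $\omega_w$ on the span $Z_S$ of $T$ and the $\gamma_i$ with $i\in S$. This span is cut out by the equations $a=b$ at the vertices outside $S$.

For an edge $jk$ of $\Gamma_T[S]$, we may \emph{transpose} $T$ by exchanging its two trails from $j$ to $k$. This changes the transitions only at $j$ and $k$, so it affects neither $Z_S$ nor the goodness of $S$. Its effect on $\Gamma_T$ is a pivot \cite{ABS}. That is, sort the other vertices into those adjacent to $j$ only, to $k$ only, and to both; complement the adjacencies between different classes; and exchange the names $j$ and $k$.

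Suppose that some set is not good for some $T$. Choose $S$ and $T$ with $|S|$ minimal, and put $\Gamma=\Gamma_T[S]$. Then $\Gamma$ is connected and has no vertex of degree one. Odd cycles are good, so $|S|\ge4$. We may subtract numbers of the form $d_i+d_j$ from the labels whenever convenient. We first note the following.
\begin{itemize}
\item[$(*)$] If $|S|\ge5$, then every vertex $w$ has two neighbors with no common neighbor other than $w$.
\end{itemize}
Indeed, we may make the labels vanish on $\Gamma-w$. Four-element sets are good, so a $4$-cycle $w,j,i,j'$ forces $\lambda_{wj}=\lambda_{wj'}$. If $(*)$ failed, then all labels at $w$ would be equal and $S$ would be good.

\emph{Case 1: some vertex $k$ has exactly two neighbors, $j$ and $j'$.} One of them, say $j$, has a neighbor $i\notin\{k,j'\}$. Transposing at $jk$ reproduces this situation with $j$ and $k$ exchanged, and with the adjacency of $i$ and $j'$ reversed. So we may choose whether $i$ and $j'$ are adjacent. If $|S|=4$, make them non-adjacent; then $i$ has degree one. If $|S|\ge5$, make them adjacent; then $(*)$ fails. Both are contradictions.

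\emph{Case 2: all degrees are at least $3$ and $|S|=4$.} Now $T$ visits $S$ in the order $12341234$. Lemma \ref{lem:digons} applies to the pair $(\gamma_1-\gamma_2,\ \gamma_3-\gamma_4)$ and to the pair $(\gamma_2-\gamma_3,\ \gamma_4+\gamma_1-T)$. It yields
\[\lambda_{14}+\lambda_{23}=\lambda_{13}+\lambda_{24}=\lambda_{12}+\lambda_{34},\]
so $S$ is good.

\emph{Case 3: all degrees are at least $3$ and $|S|\ge5$.} Let $C$ be a shortest odd cycle of $\Gamma$, or a single vertex if $\Gamma$ is bipartite. Extend $C$ to a spanning subgraph $F$ by joining each other vertex to a neighbor that is one step closer to $C$. We may make the labels vanish on $F$.

Let $w\notin C$ be a leaf of $F$. On $\Gamma-w$ the labels have the form $d_i+d_j$, and they vanish on $F-w$. The latter is connected, and it contains an odd cycle unless $\Gamma$ is bipartite. Hence the labels vanish on all of $\Gamma-w$. With three such leaves all labels would vanish. So every choice of $F$ has at most two, and there are at most two vertices at each positive distance from $C$.

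Suppose that the largest distance is at least $2$. By the degree condition the last two levels are $\{j,j'\}$ and $\{w,w'\}$, with $w$ and $w'$ adjacent to both $j$ and $j'$. Joining $w$ and $w'$ to $j$ gives the three leaves $w,w',j'$, which is impossible.

Hence at most two vertices lie outside $C$. So $C$ is a chordless cycle, and each of its vertices has a neighbor outside it. A vertex has at most two neighbors on a shortest odd cycle of length at least $5$. Therefore $C$ is a triangle and $|S|=5$. Now $\Gamma$ is $K_5$ minus a matching. Then $(*)$ fails at an end of a missing edge, or at any vertex if no edge is missing.
\end{proof}

\section{The range of the expansion}\label{s:range}

\subsection{Reciprocal diagrams have Homfly functions}
For the induction we need more general diagrams, in which each crossing $e$ has a positive integer \emph{multiplicity} $m_e$. Crossings are counted with multiplicity in $\ell(\alpha,\beta)$, and hence in the definition of reciprocity. At a crossing of multiplicity $m$, a Homfly function is required to satisfy
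\begin{equation}\label{eq:mult}
\Phi_+-\delta^{-1}\Phi_0=v^{2m}\,(\Phi_--\delta^{-1}\Phi_0).
\end{equation}
This is the usual skein relation with $v^m$ and $(v^{-m}-v^m)/\delta$ in place of $v$ and $z$. The value of $\delta$ is the same for all $m$, and $m=1$ gives \eqref{eq:skein}.

The \emph{shadow} $H$ of a diagram has the crossings as vertices and the segments between them as arcs. Let $f_1,\dots,f_4$ be the outward flows at a vertex $e$, in their cyclic order, and put $B_e=\frac12\sum_{i<j}f_i\wedge f_j$. Then $\sum_eB_e$ is the intersection form of a regular neighborhood of $H$. On two simple cycles through $e$, the form $B_e$ takes the following values:
\begin{itemize}
\item $\pm1$ if they use disjoint pairs of half-arcs at $e$ and cross there;
\item $0$ if they use disjoint pairs and do not cross;
\item $\pm\frac12$ if they share exactly one half-arc at $e$.
\end{itemize}
Put $B=\sum_em_eB_e$. Any two arc-disjoint circuits extend to a partition of $H$ into circuits, so they are components of a state. Therefore the diagram is reciprocal if and only if $B$ is null.

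\begin{lemma}\label{lem:piece}
Let $D$ be a reciprocal diagram with at least two crossings. Suppose that $|\partial X|\ge4$ for every nonempty proper vertex set $X$ of its shadow. Then, on a suitable surface, $D$ contains one of the following pieces.
\begin{enumerate}
\item[(A)] A Seifert circle that consists of two arcs, joining two distinct crossings.
\item[(B)] A connected tangle in a disc, with four endpoints and at least two crossings, all of the same multiplicity.
\end{enumerate}
\end{lemma}

\begin{proof}
The shadow $H$ has no loops. If $|\partial X|=4$, then $H[X]$ is connected. Moreover, an Euler circuit of $H$ passes through $H[X]$ in two trails that cover it and hence share a vertex. This gives four arc-disjoint trails: two from the entering arcs to a common vertex of $X$, and two from that vertex to the leaving arcs.

\emph{Case 1: two arcs $p,p'$ both lead from $e$ to $f$.} At a crossing the two incoming arcs are consecutive in the cyclic order, and so are the two outgoing ones. Hence the two other half-arcs at $e$ lie on one side of the simple closed curve $p\cup p'$, and likewise at $f$. With $T$ the sum of all arcs, we have $0=B(T,p-p')=\pm m_e\pm m_f$. Thus $m_e=m_f$, and the ordinary intersection number of $T$ and $p-p'$ is $0$. The latter means that all four half-arcs lie on the same side. Capping off the other side gives (B).

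\emph{Case 2: there are no parallel arcs, but there is a circuit $x$ of length two}, through $e$ and $f$. Then $H-\{e,f\}$ is nonempty and connected. So some cycle $y$ uses the two other arcs at $e$ and avoids $f$. By \eqref{eq:null} we have $m_eB_e(x,y)=B(x,y)=0$, so $x$ does not go straight at $e$. The same holds at $f$, and we have (A).

\emph{Case 3: $H$ is simple.} Let $X$ be minimal subject to $|X|\ge2$ and $|\partial X|\le4$. The complement of a vertex qualifies, so $X$ is proper and $|\partial X|=4$. Simplicity gives $|X|\ge3$. Contract the complement of $X$ to a vertex $w$. By minimality, the resulting digraph $H'$ is prime.

The four trails described above, taken in the complement of $X$, define an embedding $Z(H')\to Z(H)$ that preserves arc-disjointness of circuits. So $B$ pulls back to a null form
\[B'=\sum_{e\in X}m_eB_e+F,\]
where $F$ depends only on the flows at $w$. By Proposition \ref{prop:rigid}, $B'=\sum d_u\omega_u$.

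Let $e\in X$, and name its arcs so that the strands are $ab$ and $a'b'$. The graph $H'-e$ is $2$-connected. By Menger's theorem it contains two disjoint paths from the far ends of $a,b'$ to the far ends of $a',b$. These give two cycles $y,y'$ that meet only at $e$, whence
\[m_eB_e(y,y')=d_e\,\omega_e(y,y').\]
If the cycles use the pairs $\{a,b\}$ and $\{a',b'\}$, then the left side is $\pm m_e$ and the right side is $0$, which is absurd. So they use $\{a,a'\}$ and $\{b,b'\}$. Then the left side is $0$ and the right side is $\pm2d_e$. We conclude that $d_e=0$ for all $e\in X$. Consequently $\sum_{e\in X}m_eB_e$ depends only on the flows at $w$.

Any two vertices $e,f\in X$ are joined in $H'$ by three internally disjoint paths. Evaluate on two of the cycles that these paths form. At every other vertex the two flows are proportional, so we get $\pm\frac12m_e\pm\frac12m_f=0$. Thus the multiplicities in $X$ are equal, and $\sum_{e\in X}B_e$ vanishes on $Z(H[X])\times Z(H')$.

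Let $N$ be a regular neighborhood of $H[X]$. Its intersection form is zero, so it has genus $0$. Suppose that two arcs of $\partial X$ left $N$ through different boundary circles. A path in $H[X]$ between them, closed up through $w$, would have intersection number $\pm1$ with either circle, which we have excluded. So all four arcs leave through one circle. Capping off the other circles gives (B).
\end{proof}

If $H$ itself is prime, the argument of Case 3 with no vertex $w$ gives $B=0$. Thus a reciprocal diagram with a prime shadow is classical.

\begin{prop}\label{prop:exist}
Every reciprocal diagram $D$ with multiplicities has a Homfly function.
\end{prop}

\begin{proof}
We use induction on the number of crossings. For a disjoint union of $D_1$ and $D_2$ we may take $\Phi=\delta\,\Phi_1\Phi_2$, so let $D$ be connected. With at most one crossing, $D$ is a circle or a figure eight, and the claim is clear.

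Suppose that $|\partial X|=2$ for some $X$. Replacing either side with a single arc gives smaller diagrams $D_1$ and $D_2$. They are reciprocal, because the new arc lifts to a trail of $D$. A descending state of $D$ induces descending states of $D_1$ and $D_2$ with $\mu_1+\mu_2=\mu+1$. So $\Phi=\Phi_1\Phi_2$ works.

Otherwise Lemma \ref{lem:piece} provides a piece with two entries and two exits. Both pairings of entries with exits are realized by arc-disjoint trails in the piece. We define $\Phi$ for a fixed choice of smoothings and switches outside the piece.

\emph{Piece (A)}, with crossings $e$ and $f$. The two strands each pass through both $e$ and $f$. Number them $1$ and $2$, and let $n$ be their intersection number in the piece, counted with multiplicities. The other pairing, called $S$, joins the entry and the exit at $e$, and likewise at $f$.

If $n\ne0$, replace the piece by one crossing of multiplicity $|n|$ at which strands $1$ and $2$ have intersection number $n$. Its smoothing is $S$. If $n=0$, use two diagrams, with the two pairings and no crossing. Arc-disjoint circuits in the new diagrams lift to $D$ with the same intersection number. So the new diagrams are reciprocal and have Homfly functions.

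Let $\Phi_S$ be the value for the pairing $S$, and $\Phi_i$ the value with strand $i$ on top; for $n=0$ we have $\Phi_1=\Phi_2$. In all cases
\[\Phi_1-\delta^{-1}\Phi_S=v^{2n}(\Phi_2-\delta^{-1}\Phi_S).\]
Define $\Phi=\delta\,\Phi_S$ if both $e$ and $f$ are smoothed, and $\Phi=\Phi_S$ if exactly one is. If neither is, put
\[\Phi=\delta^{-1}\Phi_S+v^{W-n}(\Phi_1-\delta^{-1}\Phi_S),\]
where $W=\eps_em_e+\eps_fm_f$ is computed from the signs in the state. Then \eqref{eq:mult} holds at $e$, at $f$, and by linearity at all other crossings. If strand $1$ is on top at both $e$ and $f$, then $W=n$ and $\Phi=\Phi_1$. If strand $2$ is, then $W=-n$ and $\Phi=\Phi_2$.

\emph{Piece (B)}, of multiplicity $m$. Consider tangles in the disc with the given endpoints, modulo isotopy, the relation \eqref{eq:mult}, and the rule that a split unknot is a factor $\delta$. By classical Homfly skein theory \cite{LM}, they form a two-dimensional vector space. A basis $\tau_1,\tau_2$ consists of the two pairings drawn with straight chords, with a crossing only if the chords interleave.

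Let $D_i$ be $D$ with the piece replaced by $\tau_i$. The intersection number of two paths across a disc depends only on their endpoints, so $D_i$ is reciprocal. It has fewer crossings than $D$. For a state whose tangle equals $c_1\tau_1+c_2\tau_2$, put $\Phi=c_1\Phi_{D_1}+c_2\Phi_{D_2}$. This satisfies \eqref{eq:mult} everywhere. If $\tau_2$ has a crossing, then $\tau_1$ is its smoothing, so the formula agrees with $\Phi_{D_2}$ on the switched version of $\tau_2$ as well.

It remains to show that $\Phi(Y)=\delta^{\mu(Y)-1}$ for descending states $Y$. We use induction on the number of crossings of $Y$, and move basepoints as in \cite{LM,PT}. Moving a basepoint past a mixed crossing keeps $Y$ descending. If it moves past a self-crossing $g$, then $Y_{\bar g}$ is descending for the new basepoint. Moreover $Y-g$ is descending and has one more component, so $\Phi(Y-g)=\delta^{\mu(Y)}$. By \eqref{eq:mult}, the claims for $Y$ and $Y_{\bar g}$ are equivalent.

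We may therefore assume that the two open strands in the piece carry no basepoint. Then these strands, and the $j$ closed components inside the piece, lie at pairwise disjoint heights, and each is descending. In case (A), the definition gives $\Phi(Y)=\delta^j\Phi(Y')$, where $Y'$ is a descending state of a smaller diagram with $\mu(Y)-j$ components. The same holds in case (B), because the tangle is isotopic to $j$ split unknots together with two straight chords, the earlier one on top. This completes the induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:range}}
All multiplicities are now $1$. Proposition \ref{prop:exist} gives (i)$\Rightarrow$(ii). Proposition \ref{prop:expansion} gives (ii)$\Rightarrow$(iii) and the last claim. Assume (iii), and write $Q(Y)$ for the common value. We prove (i) in three steps.

\emph{Step 1: the effect of a switch.} Put the basepoint just before a crossing $e$, so that $e$ is the first edge of every tour. The weights of the other edges do not depend on the sign or direction of $e$. If $e$ is a bridge, then it always has weight $1$, and switching it does not change $Q$. Otherwise the quasi-trees that avoid $e$ are those of $Y-e$, with the same weights on the other edges. By Lemma \ref{lem:live}, $e$ is dead in each quasi-tree that contains it. The table of weights now shows that $Q$ satisfies \eqref{eq:skein} at $e$.

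Substitute $z=h$ and $v=\exp(-th/2)$, so that $\delta=t+O(h^2)$ as a power series in $h$. Modulo $h$, edges of $K$ have weight $1$, dead non-edges have weight $0$, and live non-edges have weight $t$. By Remark \ref{rem:greedy}, $Q(Y)\equiv t^{\mu(Y)-1}$ modulo $h$. So if we switch a non-bridge from negative to positive in a state with $\mu$ components, then modulo $h^2$ the value of $Q$ changes by
\[(v^2-1)Q(Y)+vz\,Q(Y-e)\equiv h\,\bigl(t^{\mu(Y-e)-1}-t^{\mu}\bigr).\]
This is $h(t^{\mu-2}-t^\mu)$ at a mixed crossing and $0$ at a self-crossing. Hence two connected states that differ only by switches, and have the same $Q$, have equally many positive mixed crossings.

\emph{Step 2: a minimal counterexample.} Suppose that some state has two components with nonzero intersection number. Restoring a smoothed crossing that joins two connected pieces of the state preserves this property. So there is a connected such state $Y$; take one with the fewest crossings, and let $\alpha\cdot\beta\ne0$.

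Smoothing any mixed crossing of $Y$ makes all intersection numbers vanish. Thus every mixed crossing involves $\alpha$ or $\beta$. Suppose that a third component $\gamma$ crosses $\alpha$, say. Merging it with $\alpha$ shows that $\gamma\cdot\beta=-\alpha\cdot\beta\ne0$. Merging $\alpha$ with $\beta$ shows that $\alpha\cdot\gamma=-\beta\cdot\gamma\neq0$. Every mixed crossing must then involve two of $\alpha,\beta,\gamma$. So $Y$ has either two components, or three that cross pairwise.

\emph{Step 3: two orders of the components.} Put the basepoint on $\alpha$, just after a crossing $e_1$ with $\beta$. If $\gamma$ exists, let $e_2$ be the last crossing with $\gamma$ that we meet on going around $\beta$ from $e_1$. All other crossings of $Y$ form a quasi-tree $K$. Its tour runs through $\alpha$ and then through $\beta$, with a detour around $\gamma$ at $e_2$. Its non-edges are live.

Switch crossings so that every edge is head-first for $K$. Then $\alpha$ lies over $\beta$, and both lie over $\gamma$. The quasi-tree $K$ contributes $\delta^{\mu-1}$. Any other quasi-tree first differs from $K$ by omitting a dead head-first edge, so it contributes $0$. Hence $Q=\delta^{\mu-1}$.

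Exchanging the roles of $\alpha$ and $\beta$ gives a second state with $Q=\delta^{\mu-1}$. Among mixed crossings, the two states differ exactly at those between $\alpha$ and $\beta$. Their numbers of positive mixed crossings therefore differ by $\alpha\cdot\beta\ne0$. This contradicts Step 1. \qed

\subsection{Jaeger quasi-trees}\label{ss:jaeger}
In our language, a bad separating cycle is the set of crossings between the two layers of a stack whose upper layer contains the basepoint. A connected graph has a Jaeger quasi-tree if and only if it has no bad separating cycle \cite[Corollary 3.19 and Theorem 3.20]{KT}.

\begin{proof}[Proof of Corollary \ref{cor:KT}]
Each deletion smooths a mixed crossing, so the graph stays connected. By Lemma \ref{lem:stack}(a), we have $\Phi(G)=\delta^k\Phi(G')$. It remains to see that $\Phi(G')=P^{\rm J}(G',r)$.

The combinatorial results of \cite[Sections 3 and 4]{KT} hold for all ribbon digraphs. Apart from these, the proof of \cite[Theorem 1.1]{KT} uses only the skein relation and three facts about the auxiliary graphs $A$ of the Jaeger test, namely \cite[Lemmas 5.6--5.8]{KT}. We verify these facts with $\Phi$ in place of $P$ and reciprocal graphs in place of Seifert graphs.

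First, if an edge $e$ of sign $\eps$ lies on a bad separating cycle of $A_{\bar e}$, then $\Phi(A)=(\eps v^\eps z+v^{2\eps}\delta)\,\Phi(A-e)$. This follows from \eqref{eq:skein} and Lemma \ref{lem:stack}(a).

Second, if the test contracts a bad separating cycle $C$ of $A-e$, then $A/C$ is reciprocal and $\Phi(A/C)=\Phi(A)$. Here $A-e$ is a stack with layers $Y_0$ and $Y_1$. Contraction erases the crossings between them and leaves $e$ as a bridge joining them \cite[Proposition 3.16]{KT}. Each layer is reciprocal on its own, hence so is $A/C$. The induction in the proof of Lemma \ref{lem:stack} shows that both $A-e$ and $A/C-e$ have the value $\delta\,\Phi(Y_0)\Phi(Y_1)$. Now apply Lemma \ref{lem:stack}(b).

Third, the last auxiliary graph has the value $1$. It has one component, and each of its tail-first edges is a bridge. Bridges may be switched by Lemma \ref{lem:stack}(b), which leaves a descending knot.
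\end{proof}

\begin{remark}
A quasi-tree is \emph{naive Jaeger} if all of its non-edges are tail-first. Every Jaeger quasi-tree is naive Jaeger, and neither kind exists in the presence of a bad separating cycle \cite[Propositions 3.18 and 3.5]{KT}. If $G$ is reciprocal with all edges positive, then at $v=z=1$ the sum $Q$ counts the naive Jaeger quasi-trees and $P^{\rm J}$ counts the Jaeger ones. By Corollary \ref{cor:KT}, the two families coincide. This was known for special alternating diagrams and chainmail graphs \cite[Propositions 8.5 and 8.6]{KT}; it now follows for all positive diagrams.
\end{remark}

\section{The total degree of the Homfly polynomial}\label{s:degree}

The next lemma is the upper bound of \cite[Theorem 1.3]{KT} for positive diagrams. Their argument shortens considerably with our expansion, so we include it.

\begin{lemma}\label{lem:pos}
A positive diagram $D$ with Seifert graph $G$ has $\deg P_D\le2(|E|-\nu(G))$.
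\end{lemma}

\begin{proof}
As $\deg\delta=0$, we may assume that $D$ is connected. The weights $1$ and $\delta$ have degree $0$, and the other nonzero weights have degree $2$. So it suffices to show that, for each quasi-tree $K$ with nonzero contribution, the edges of weight $1$ or $\delta$ form a dijoin.

Let $C$ be a cut directed from $V_0$ to $V_1$. If some edge of $C$ is head-first, then we are done. Otherwise the tour starts in $V_0$. Each passage to $V_1$ is a first visit and each return is a second visit, so every excursion to $V_1$ starts and ends along the same edge of $K\cap C$. Let $e$ be the edge of the last excursion. A later edge that interlaces $e$ would be visited first in $V_1$ and then in $V_0$, so it would be a head-first edge of $C$. Hence $e$ is live and has weight $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
We apply \eqref{eq:skein} at all negative crossings, as Kato \cite{Ka} does for the top $z$-coefficient. If $E_-$ is the set of these crossings, then
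\[P_D=\sum_{S\subseteq E_-}v^{-2|E_-\setminus S|}\,(-v^{-1}z)^{|S|}\,P_{D_S},\]
where $D_S$ is a positive diagram with Seifert graph $G^+-S$. By Lemma \ref{lem:pos}, the term of $S$ has degree at most $2(c_+-\nu(G^+-S))$. A directed cut of $G^+$ that contains a positive crossing of $D$ leaves a nonempty directed cut of $G^+-S$. Hence $\nu(G^+-S)\ge\nu_+$, which proves the inequality.

Now let $D$ be homogeneous; we may assume that it is connected. It is built by Murasugi sums and connected sums from special alternating diagrams, whose Seifert graphs are the blocks $G_i$ of $G$ \cite{Cr}. Write $b_1$ for the first Betti number. We use three known results.
\begin{itemize}
\item The $z^{b_1(G)}$ part of $P_D$ is the product of the $z^{b_1(G_i)}$ parts for the blocks \cite{MP}.
\item For a positive block, this part is $(vz)^{b_1(G_i)}I_i(v^2)$, where $I_i$ is the interior polynomial and $I_i(0)=1$ \cite{KM}, \cite[Corollary 1.2]{KP}.
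\item We have $\deg I_i=|V(G_i)|-1-\nu(G_i)$ \cite[Theorem 1.1]{KTdeg}.
\end{itemize}
So a positive block contributes a factor of degree $2(|E(G_i)|-\nu(G_i))$. By mirroring, a negative block contributes $(-v^{-1}z)^{b_1(G_i)}I_i(v^{-2})$, which has degree $0$. Therefore $\deg P_D\ge2(c_+-\sum\nu(G_i))$, with the sum taken over the positive blocks. Every directed cut of a positive block is a directed cut of $G^+$. Hence $\nu_+\ge\sum\nu(G_i)$, and equality follows.
\end{proof}

\begin{coroll}
If $D$ is a diagram of $L$ with $c$ crossings and $\bar L$ is the mirror image of $L$, then
\[\deg P_L+\deg P_{\bar L}\le2\bigl(c-\nu(G^+)\bigr),\]
with equality if $D$ is homogeneous. Thus homogeneous diagrams minimize $c-\nu(G^+)$ among all diagrams of their link.
\end{coroll}

\begin{proof}
Switching all crossings does not change $G^+$. The union of two sets that realize $\nu_+$ for $D$ and for its mirror image is a dijoin of $G^+$, which gives the inequality. Equality follows from the previous proof, since $\nu$ is additive over blocks.
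\end{proof}

\end{document}
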